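\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\title[$p$-adic integration in quasi-linear time]{$p$-adic integration on curves of arbitrary reduction in quasi-linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

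\begin{document}

\begin{abstract}
We give a deterministic algorithm for abelian integrals, and more generally for Vologodsky integrals of meromorphic $1$-forms, on any curve and at any prime $p$. If the input has $H$-bit coefficients, then $N$ digits cost $H+N+\sqrt p$ bit operations, up to a factor polynomial in the degrees and in $\log p$ and $\log(H+N)$. The dependence on $H$ and $N$ is optimal up to logarithms, however bad the reduction is. The term $\sqrt p$ comes only from factoring and point counting over finite fields. No semistable or regular model is computed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Coleman's $p$-adic integrals \cite{Col85} turn questions about rational and torsion points on a curve into questions about zeros of locally analytic functions. For a holomorphic $1$-form, the relevant integral is the abelian integral, obtained by pairing the form with the logarithm of the Jacobian. It is defined for every reduction type, and Colmez \cite{Clz98} and Vologodsky \cite{Vol03} extended it to meromorphic forms. The closest existing algorithms are the following.

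\begin{itemize}
\item In good reduction one uses a lift of Frobenius. This was done for hyperelliptic curves by Balakrishnan--Bradshaw--Kedlaya \cite{BBK10}, for general curves with a suitable plane model by Balakrishnan--Tuitman \cite{BT20}, and over finite extensions of $\Q_p$ by Cai--Keller \cite{CK26}. For odd degree hyperelliptic curves of genus $g$ and large $p$, Best \cite{Bes19} obtained the running time $\widetilde O(g^\omega\sqrt p\,N^{5/2}+N^4g^4\log p)$ at working precision $N$, where $\omega$ is the exponent of matrix multiplication.
\item In bad reduction, Katz and Kaya \cite{KK22} compute abelian integrals on hyperelliptic curves for odd $p$. They build a semistable covering, integrate on its pieces, and apply a tropical correction. They work over a field containing all the branch points, and their convergence proof \cite[\S7]{KK22} assumes that its ramification index is less than $p-1$. They give no bound on the running time. Kaya \cite{Kay22} extended the method to meromorphic forms.
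\item For hyperelliptic Mumford curves, Kaya, Masdeu, M\"uller and van der Put \cite{KMMP26} use $p$-adic uniformization.
\item Caruso, Mezzarobba, Takayama and Vaccon \cite{CMTV21} evaluate logarithms and local solutions of a given differential equation in time quasi-linear in the precision.
\end{itemize}

We remove the hypotheses on the curve, the prime and the ramification from the algorithm of Katz and Kaya. We also obtain a running time that is quasi-linear in the precision and in the size of the coefficients at once.

The input consists of the following data:
\begin{itemize}
\item a number field $F$ and a prime above $p$, with completion $K$ and residue field $k$;
\item an absolutely irreducible $f\in F[x,y]$, whose smooth projective model we call $X$;
\item a meromorphic form $\eta=r(x,y)\,dx$ over $F$, and points $P_0,P_1\in X(F)$ that are not poles of $\eta$;
\item an integer $N\geq1$.
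\end{itemize}
Every finite extension of $\Q_p$ occurs as such a $K$. Let $d\geq2$ bound $[F:\Q]$ and the degrees of $f$ and $r$. Let $H$ bound the bit length of the rational numbers describing $F,f,r,P_0,P_1$, and put $L=H+N$. We write
\[
O^*(T)=T\cdot(d+\log p+\log L)^{O(1)},
\]
with an absolute constant in the exponent.

\begin{thm}\label{main}
There is a deterministic algorithm that computes the Vologodsky integral $\int_{P_0}^{P_1}\eta\in K$ modulo $p^N$ using $O^*(H+N)$ bit operations together with
\begin{enumerate}
\item $O^*(1)$ factorizations of polynomials of degree $O^*(1)$ over extensions of $\mathbb F_p$ of degree $O^*(1)$, and
\item the zeta functions of $d^{O(1)}$ curves of degree $d^{O(1)}$ in $\mathbb G_{m,k}^2$.
\end{enumerate}
Including these tasks, the algorithm runs in deterministic time $O^*(H+N+\sqrt p)$.
\end{thm}

Reading the input and writing the output already take about $H+N$ steps. Note that $H$ controls how bad the reduction can be. For odd $p$, the minimal regular model of $y^2=x(x-1)(x-p^h)$ has $2h$ geometric components. So one cannot afford even one operation at full precision per component.

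The outline of the algorithm is classical in Chabauty computations \cite{MP12}: multiply $P_1-P_0$ into the formal group of the Jacobian, and write the multiple as a sum of tiny integrals. There are three difficulties.

First, we need a multiplier without having a model. We find a multiple of the order in the tropical Jacobian by repeated doubling and continued fractions, adapting the way M\"uller and Stoll \cite{MS16} compute local heights. We then show that every component of the special fiber that matters is seen by the Newton subdivision of one plane curve, which is built from multiples of the divisor.

Second, the multiple must be represented by points that are close in pairs. We construct an explicit base divisor for which this is always possible, and we find the representative by linear algebra.

Third, the tiny integrals are taken on a curve whose coefficients are as long as the answer. We apply the bit-burst method \cite{CC90,CMTV21} to the coefficients of the curve. A bound for the Gauss--Manin connection that is independent of the discriminant keeps the loss of precision under control.

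The theorem does not make the total cost polynomial in $d$ and $\log p$ together; it reduces that question to tasks (1) and (2). We have not optimized the exponent in $O^*$ or implemented the algorithm.

Section 2 fixes conventions. Section 3 develops divisor arithmetic with rounding. Sections 4, 5 and 6 resolve the three difficulties in turn, and Section 7 proves Theorem~\ref{main}.

\section{Preliminaries}

Let $v$ be the valuation on $\C_p$ with $v(p)=1$, and let $|\cdot|=p^{-v(\cdot)}$. The Gauss norm of a polynomial is written $\|\cdot\|$. Let $g$ be the genus of $X$, let $J$ be its Jacobian, and put $q=\#k$.

\subsection{Sizes and Costs}
A quantity is \textbf{small} if it is $O^*(1)$. An exact object, such as a number, a matrix, or a point or function on $X$, has \textbf{size} $T$ if it is defined over a number field of small degree, its degrees and dimensions are small, and it is written with $O^*(T)$ bits.

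We use two standard facts. Linear algebra, resultants and greatest common divisors in a bounded number of variables, and derivatives of small order, preserve size $T$ and take time $O^*(T)$. By Liouville's inequality, a nonzero number of size $T$ has valuation $O^*(T)$ in absolute value, so $O^*(T)$ digits decide whether such a number vanishes. The first fact can be applied only a bounded number of times in succession, so our loops will return their data to sizes fixed in advance. All implied bounds are effective and may be used by the algorithm.

\begin{lem}\label{generic}
Let $f_1,\dots,f_r\in\C_p[T]$ be nonzero, with degrees summing to at most $m$. There is an integer $j\in[0,m]$ with $|f_i(j)|\geq p^{-m}\|f_i\|$ for all $i$.
\end{lem}

\begin{proof}
Lagrange interpolation gives a $j$ with $\prod|f_i(j)|\geq|m!|\prod\|f_i\|$. Moreover $|f_i(j)|\leq\|f_i\|$ for each $i$.
\end{proof}

A \textbf{small presentation} of a finite extension of $\Q_p$ writes its ring of integers as $\Z_p[z]$, where $z$ is a nonzero algebraic integer of size $1$.

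\begin{lem}\label{factor}
Let $a\in\Z[T]$ be monic, squarefree and of size $L$. In time $O^*(L)$, apart from task (1), one can decompose $\Q_p[T]/(a)$ into fields with small presentations and compute the images of $T$ to $O^*(L)$ digits.
\end{lem}

\begin{proof}
Put $m=\deg a$. Let $\cO\supset\Z[T]/(a)$ be an order whose discriminant has valuation $\delta\geq4m^2$. The elementary divisors of the trace form give $\theta\in\cO\setminus p\cO$ with $\Tr(\theta\cO)\subset p^e\Z$ and $e\geq\delta/m$. By Newton's identities, the nonleading coefficients of the characteristic polynomial of $\theta$ have valuation at least $e-m$. Hence $\theta/p^{\lfloor e/m\rfloor-1}$ is integral. Adjoining it lowers $\delta$ by at least $2(e/m-2)\geq\delta/m^2$. After a small number of steps we have $\delta<4m^2$. Each order has size $L$ in Hermite normal form, because its index over $\Z[T]/(a)$ divides the discriminant of $a$.

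Let $b_i$ be a basis of the last order. Two distinct embeddings differ on some $b_i$ by an element of valuation at most $\delta$. By Lemma~\ref{generic}, some $\theta=\sum j^ib_i$ with $j$ small has a discriminant of small valuation $\delta'$. Truncate its characteristic polynomial modulo $p^{2\delta'+1}$ to get $a_0$. Newton's iteration from $\theta$ gives a root of $a_0$ with distinct conjugates, and so an isomorphism $\Q_p[T]/(a_0)\cong\Q_p[T]/(a)$. The polynomial $a_0$ has size $1$. We compute its $p$-maximal order and the primes above $p$ by the usual polynomial-time algorithms \cite{BL94}, which gives small presentations of the factors. Newton's iteration and linear algebra give the images of $T$.
\end{proof}

A closed point of $X_K$ is stored as an exact point together with a factor from Lemma~\ref{factor}. We never form the compositum of more than a bounded number of these fields.

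\subsection{$p$-adic Analysis}
If $h=\sum a_it^i$ has at most $\ell$ zeros on the open disc $|t|<\varrho$, then its Newton polygon shows that
\begin{equation}\label{zeros}
\sup_{|t|<\varrho}|h|=\max_{i\leq\ell}|a_i|\varrho^i.
\end{equation}

\begin{lem}\label{deriv}
Let $\Omega\supset\Q_p$ be a complete discretely valued field, and let $\partial$ be a derivation with $|\partial h|\leq C|h|$ for all $h\in\Omega$. On a Galois extension of degree $m$ we have $|\partial h|\leq C|m|^{-1}|h|$.
\end{lem}

\begin{proof}
The inertia group is solvable, so we may assume that the extension is unramified or of prime degree. It then has an orthogonal basis $1,\theta,\dots,\theta^{m-1}$, where $\theta$ is a uniformizer or lifts a generator of the residue extension. Let $a=\sum a_iT^i$ be the minimal polynomial of $\theta$. Orthogonality gives $|a_i\theta^i|\leq|\theta|^m$ and $|a'(\theta)|\geq|m||\theta|^{m-1}$. Since $a'(\theta)\partial\theta=-\sum(\partial a_i)\theta^i$, the bound holds for $\theta$. By orthogonality it holds for every $h$.
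\end{proof}

\subsection{Skeleta and the Jacobian}
Suppose $g\geq1$. The following facts are used only in proofs; see \cite[Ch.~9]{BLR90} and \cite{BPR13,BR15}.

The curve has split semistable reduction over a Galois extension $K'/K$ with $\log[K':K]$ small. Let $e'$ be the ramification index of $K'$ over $\Q_p$. The minimal skeleton $\Gamma\subset X^\an_{\C_p}$ has $O(g)$ edges and meets no open disc. After subdividing $\Gamma$ at the retractions of $P_0$ and $P_1$, the edge lengths lie in $\frac1{e'}\Z$.

Let $\mathcal G$ be the semiabelian model of $J$. It gives Galois-invariant dual norms on $\Lie J$ and on holomorphic forms. The forms of norm at most $1$ are the sections of the dualizing sheaf of a semistable model. For $a>0$, let $J^a$ be the group of points of the formal group of $\mathcal G$ whose coordinates have valuation at least $a$. Then $pJ^a\subset J^{\min(2a,a+1)}$. For $a\geq2$, the logarithm identifies $J^a$ with the closed ball of radius $p^{-a}$ in $\Lie J$. On an open disc $|t|<1$ in $X^\an$ centered at $P$, the map $Q\mapsto[Q-P]$ lands in the formal group and is given by integral power series. In particular,
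\begin{equation}\label{schwarz}
[Q-P]\in J^{v(t(Q))}.
\end{equation}

A divisor $D$ of degree zero has a \textbf{potential} $\varphi_D$ on $X^\an$. It is piecewise affine, unique up to a constant, and additive in $D$, and $\varphi_{\dv h}=v(h)$. At a type 2 point $\xi$, the outgoing slopes of $\varphi_D$ form a $\Q$-divisor $\overline D_\xi$ of degree zero on the residue curve $C_\xi$. For $D=\dv h$ this is the divisor of the scaled reduction $\bar h$. The positive part of $\overline D_\xi$ has degree at most that of the positive part of $D$, as one sees by summing slopes over the boundary of $\{\varphi_D>\varphi_D(\xi)\}$. If all slopes are integers, then $[D]$ extends to $\mathcal G$. The special fiber of $\mathcal G$ is an extension of $\prod_\xi\Jac(C_\xi)$ by a torus, and the image of $[D]$ in this product is $([\overline D_\xi])_\xi$.

\subsection{Vologodsky Integration}
We use the branch with $\Log p=0$. The integral is linear, additive, functorial and Galois-equivariant. For holomorphic forms it is the abelian integral; see \cite[\S3]{Kay22}. By \cite[Theorem~1.1]{BZ}, it is given by Coleman primitives on the pieces of a semistable covering. So on an open disc with no pole except possibly $t=0$, it is computed term by term, with $\int dt/t=\Log t$.

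If $\dv h$ avoids the poles of $\eta$, then
\begin{equation}\label{abel}
\int_{\dv h}\eta=\sum_{S\text{ a pole of }\eta}\Res_S(\eta\Log h).
\end{equation}
Indeed, functoriality on a Galois closure of $h$ shows that the left side is $\int_\infty^0h_*\eta$, and on $\mathbb P^1$ the formula follows from partial fractions. Logarithms can be computed in quasi-linear time \cite{CMTV21}, so \eqref{abel} costs $O^*(L)$ when $h$ has size $L$.

\section{Arithmetic of Divisors}

\subsection{Coordinates and Balls}
After a linear substitution, $f$ is monic in $y$ of degree $n=\deg f$. Let $\cA$ be the integral closure of $\cA_0=F[x,y]/(f)$, and let $\Delta\in F[x]$ be the discriminant of $f$.

\begin{lem}
An $F[x]$-basis of $\cA$ of size $H$ can be computed in time $O^*(H)$.
\end{lem}

\begin{proof}
Let $\Delta_0$ be the squarefree part of $\Delta$, choose $c\in F[x]$ with $c\Delta_0'\equiv1\bmod\Delta_0$, and put $\theta=c\Delta_0\,d/dx$. At a place of ramification index $e$ above a root of $\Delta$, with uniformizer $t$, we have $\theta t^j=(j/e)t^j+O(t^{j+1})$. Hence
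\[
\Pi=\prod_{e=1}^n\prod_{j=1}^{n\deg\Delta}(\theta+j/e)
\]
kills $\Delta^{-1}\cA/\cA$ and is bijective on $\cA/\Delta\cA$. Since $\Delta\cA\subset\cA_0$, the module $\cA$ is spanned by $\cA_0$ and the elements $\Pi(x^iy^j/\Delta)$ with $i<2\deg\Delta$ and $j<n$. These have size $H$, and linear algebra gives a basis.
\end{proof}

We do the same over $F[1/x]$. Riemann--Roch spaces, divisors of functions and local expansions are then matters of linear algebra. If $g=0$, then $P_1-P_0=\dv h$ with $h$ of size $H$, and \eqref{abel} proves Theorem~\ref{main}. From now on $g\geq1$.

On $X_0=\{|x|\leq1\}$ we use as coordinates $z_1,\dots,z_{n+1}$ the function $x$ and a basis of $\cA$. We scale the basis by powers of $p$ to make it integral over $\cO_K[x]$, so that $|z_i|\leq1$ on $X_0$. On $X_\infty=\{|x|>1\}$ we use the corresponding coordinates for $1/x$. An endpoint that is not a smooth affine point of $f=0$ is understood to be given in these coordinates. For $P\in X(\C_p)$ and $c\geq0$, the \textbf{$c$-ball} $B(P,c)$ is the set where $v(z_i-z_i(P))>c$ for all $i$, inside the piece containing $P$.

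\begin{lem}\label{balls}
There is $c_0=O^*(H)$ such that every $c_0$-ball contains at most one pole of $\eta$ and is mapped isomorphically and isometrically onto an open disc by a coordinate $z_i$. One may take any $i$ for which $|dz_i|$ is largest at the center.
\end{lem}

\begin{proof}
The affine chart is cut out by equations of size $H$, namely the multiplication table and the expression for $1$. Scale them to be integral. The $n\times n$ minors of their Jacobian matrix have no common zero on the chart. A nonzero minor has a small number of zeros, so a small number of minors generate the unit ideal. Linear algebra gives such an identity of size $H$. Hence at each $P$ some minor has valuation at most $c_0=O^*(H)$.

The maximal minors of the corresponding $n$ equations are proportional, up to sign, to the components of a tangent vector at $P$. So we may assume that the omitted column is the $i$th. These equations then express each $z_j-z_j(P)$ as an integral multiple of $z_i-z_i(P)$ plus higher terms with coefficients of valuation at least $-c_0$. By contraction, their solutions in the ball form a $1$-Lipschitz graph over the $z_i$-disc. The graph agrees with $X$ near $P$, and so lies on $X$. Finally, Liouville's inequality lets us enlarge $c_0$ to separate the poles.
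\end{proof}

For small $m$, let $V_m$ be the space of sections of $\cO(m\,x^*\infty)$, a line bundle of degree $\ell=mn$. Give it the maximum norm in a basis of size $H$. We view sections as functions, dividing by $x^m$ on balls in $X_\infty$. Suppose that a disc has a center and a coordinate of size $H$, and radius $p^{\pm O^*(H)}$, and that the sections are analytic on it. Then on this disc
\begin{equation}\label{compare}
p^{-O^*(H)}\|s\|\leq\sup|s|\leq p^{O^*(H)}\|s\|\qquad(s\in V_m\otimes K).
\end{equation}
This follows from \eqref{zeros}, because the first $\ell+1$ Taylor coefficients define an injective linear map of size $H$. It applies to $B(P,c_0)$ whenever $[K(P):K]$ is small, since truncating the coordinate of $P$ in a small presentation gives a center of size $H$.

Fix an integer $M>c_0$ with $M=O^*(L)$. Let $X^\circ\subset X^\an$ be the complement of all $M$-balls. It is connected and contains $\Gamma$.

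\begin{lem}\label{length}
The length of $\Gamma$, and the distance between two type 2 points of $X^\circ$, are $O^*(M)$.
\end{lem}

\begin{proof}
Join the two points to $\Gamma$. The resulting graph lies in $X^\circ$. On each of its $O(g)$ edges, subdivide at the retractions of the zeros and poles of $x$ and where $|x|$ crosses $1$. We get a small number of edges, each the skeleton of an annulus in $X_0$ or $X_\infty$. On such an annulus, of length $\lambda$, the $z_i$ are Laurent series bounded by $1$. On the middle circle they differ from their constant terms by functions of valuation at least $\lambda/2$. If $\lambda>2M$, the midpoint of the edge would lie in an $M$-ball.
\end{proof}

\subsection{Reduction with Rounding}
A divisor is \textbf{negligible} if it has degree zero on every $M$-ball. Its potential then has integer slopes and is constant on $X^\circ$. By \eqref{schwarz}, its class lies in $J^{M-c_0}$. Put $b=g+n$. The next statement is a rounded form of the usual residuation step \cite{KM04}; for approximate arithmetic over $\C$, compare \cite{EC11}.

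\begin{prop}\label{residual}
Let $A$ be an effective divisor on $X_K$ of small degree whose points have size $L$. Let $m$ be least with $mn\geq\deg A+g$. In time $O^*(L)$ one can find $s\in V_m$ and an effective divisor $R$ on $X_K$ of degree less than $b$ such that $\dv s-A-R$ is negligible. Both $\dv s$ and $R$ avoid the poles of $\eta$. They have size $L$, with a bound that depends on $M$ and $\deg A$ but not on the points of $A$.
\end{prop}

\begin{proof}
We first \emph{separate} $A$. Take its closed points $P$ one at a time, with repetition. Write $\cO_{K(P)}=\Z_p[z]$, let $t$ be the coordinate from Lemma~\ref{balls}, and let $t_0\in\Z[z]$ be the truncation of $t(P)$ modulo $p^{M+1}$. Replace $P$ by the point of $B(P,M)$ with $t=t_0+jp^{M+1}z$.

Consider the differences between the conjugates of this value, and between these conjugates and the values of $t$ at the poles and the points already placed in the same piece. They are linear polynomials in $j$ whose leading coefficients have valuation $M+O^*(1)$. By Lemma~\ref{generic}, for some small $j$ they all have valuation at most $M'=M+O^*(1)$. We obtain a $K$-rational divisor $A_1$ with $A-A_1$ negligible. Its geometric points have multiplicity one and lie in distinct $M'$-balls containing no pole.

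Factor a section $s$ on $B(P,c_0)$ as a unit times a polynomial of degree at most $\ell$. By \eqref{compare}, there is $M''=\ell M'+O^*(H)$ such that, for $P$ in $A_1$,
\begin{equation}\label{nearzero}
|s(P)|\leq p^{-M''}\|s\|\quad\Longrightarrow\quad s\text{ has a zero in }B(P,M').
\end{equation}
Since $\dim V_m>\deg A$, a nonzero section over $K$ vanishes on $A_1$. Linear algebra modulo $p^{O^*(M'')}$ therefore gives a nonzero $s$ over $F$ satisfying the hypothesis of \eqref{nearzero} for all $P$ in $A_1$. As $V_m$ has no base points, a perturbation at this precision makes $s$ nonzero at the poles.

Let $m_P\geq1$ be the number of zeros of $s$ in $B(P,M')$. Take $R$ to be $\sum(m_P-1)P$ plus the zeros of $s$ outside these balls.
\end{proof}

Call a divisor of degree zero on $X_K$ \textbf{reduced} if its positive part has degree at most $b$. Let $D=A-A'$ have degree zero, with $\deg A$ small. Applying the proposition to $A$ and $A'$ gives
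\begin{equation}\label{reduce}
D=D'+\dv h+Z,
\end{equation}
where $D'$ is reduced, $\deg h\leq\deg A+b$, and $Z$ is negligible. If $D$ avoids the poles of $\eta$, so do all three terms. Because sizes do not accumulate, a small number of additions and doublings of reduced divisors takes time $O^*(L)$.

In particular, put $D_0=D$ and compute $2D_{j-1}=D_j+\dv h_j+Z_j$ for $1\leq j\leq r$, with $r$ small. On $X^\circ$ we get
\begin{equation}\label{doubling}
\varphi_D=\sum_{j=1}^r2^{-j}v(h_j)+2^{-r}\varphi_{D_r}+\text{constant},
\end{equation}
and the slopes of $\varphi_{D_r}$ are at most $b$ in absolute value.

\section{Multiplying into the Formal Group}

In this section $D=P_1-P_0$. If nonzero functions $u,w$ are not both constant, they satisfy an irreducible relation $\mathcal R(u,w)=0$. The image of $X^\an$, minus their zeros and poles, under $(v(u),v(w))$ is the tropical curve of $\mathcal R$. This curve is dual to the Newton subdivision of $\mathcal R$. It can be computed in time $O^*(L)$ when $u$ and $w$ have size $L$.

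\subsection{The Tropical Jacobian}
The next proof recovers tropical data from plane projections, an idea also used in \cite{HT09}.

\begin{prop}\label{trop}
In time $O^*(L)$ one can compute an integer $\mu_1\geq1$ of small bit length such that $\mu_1\varphi_D$ has integer slopes.
\end{prop}

\begin{proof}
The slopes off $\Gamma$ are integers. Those on $\Gamma$ are the unique solution of Kirchhoff's equations. After scaling, the coefficients of these equations are $0$, $\pm1$ and $\pm e'$ times the edge lengths. By Lemma~\ref{length} and Cramer's rule, the slopes have denominators at most some $Q$ with $\log Q$ small. Compute \eqref{doubling} with $2^r>2bQ^2$.

On a segment where all the $v(h_j)$ are affine, let $s\in\Z^r$ be their vector of slopes, so that $|s_j|\leq\deg h_j$ as real numbers. For nonconstant $h_i$, let $S_i\subset\Q^r$ be the set of all $s/s_i$ with $s_i\neq0$. It has small cardinality, since these segments lie on the skeleton of $X$ minus the zeros and poles of the $h_j$. For $e\in\Z^r$ with small entries, $e\cdot S_i$ is the set of slopes of the nonvertical edges of the tropical curve of $(h_i,\prod_jh_j^{e_j})$. So we can compute $e\cdot S_i$.

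This determines $S_i$ one coordinate at a time. Suppose that its projection to the first $j$ coordinates is known. The product of this set with the projection to coordinate $j+1$ contains at most $(\#S_i)^2$ candidates. Choosing entries successively, find $e$ supported on the first $j+1$ coordinates, with entries between $0$ and $(\#S_i)^4$, that separates the candidates. Then $e\cdot S_i$ tells us which candidates occur.

By \eqref{doubling}, every slope of $\varphi_D$ on $\Gamma$ is within $2^{-r}b$ of $0$ or of a number
\[
c\sum_j2^{-j}\sigma_j,\qquad\sigma\in S_i,\quad c\in\Z,\quad-\deg h_i\leq c\leq\deg h_i.
\]
For each number in this small list, at most one fraction with denominator at most $Q$ is that close, and continued fractions find it. Let $\mu_1$ be the product of the denominators found.
\end{proof}

\subsection{The Special Fiber}

\begin{thm}\label{multiplier}
Let $a$ be small. In time $O^*(L)$, apart from tasks (1) and (2), one can compute an integer $\mu\geq1$ of small bit length with $[\mu D]\in J^a$.
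\end{thm}

\begin{proof}
By doubling and adding, compute a reduced $D'$ that differs from $\mu_1D$ by principal and negligible divisors. Its potential has integer slopes. By repeated addition, compute
\begin{align*}
(b+1)D'&=D_1+\dv w+Z_1,\\
(2b\deg w+1)D'&=D_2+\dv u+Z_2,
\end{align*}
with $D_i$ reduced and $Z_i$ negligible. The degrees of $u$ and $w$ are $d^{O(1)}$.

Let $\xi$ be one of the at most $g$ points of positive genus, and drop $\xi$ from the notation for reductions. Suppose $\overline{D'}\neq0$. Then $\dv\bar w=(b+1)\overline{D'}-\overline D_1$ is nonzero, because the coefficients of $\overline D_1$ are bounded by $b$. Let $C'$ be the smooth projective curve with function field $\bar k(\bar u,\bar w)$. The map $\pi\colon C_\xi\to C'$ has degree $m\leq\deg\bar w\leq\deg w$. The operator $T=m-\pi^*\pi_*$ kills $\dv\bar u$, so
\[
(2b\deg w+1)\,T\overline{D'}=T\overline D_2.
\]
The coefficients on the right are bounded by $2mb$, and $T\overline{D'}$ has integer coefficients. Hence
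\begin{equation}\label{pullback}
m\overline{D'}=\pi^*\pi_*\overline{D'}.
\end{equation}
It remains to kill the class of $\pi_*\overline{D'}$ on $C'$.

Let $\mathcal R=\sum r_{ij}U^iW^j$ be the relation between $u$ and $w$. Its initial form at $(v(u),v(w))(\xi)$ vanishes at $(\bar u,\bar w)$. If this point is not a vertex of the tropical curve, then $C'$ is rational. Otherwise it corresponds to a two-dimensional face of the Newton subdivision. Scale $u$ and $w$ by powers of a root $\varpi^{1/e}$ of a uniformizer $\varpi$ of $K$. Then $C'$ is the smooth model of a geometric component of the \emph{face curve}
\[
\sum_{(i,j)\text{ on the face}}\overline{r_{ij}\varpi^{-\ord r_{ij}}}\;U^iW^j=0
\]
in $\mathbb G_{m,k}^2$. Here the sum is over the terms that occur in the initial form.

The field $K(\varpi^{1/e})$ has residue field $k$, and the stabilizer of $\xi$ in its absolute Galois group has index at most $g$. This stabilizer fixes $\bar u$, $\bar w$ and $\overline{D'}$. So $C'$ and $\pi_*\overline{D'}$ are defined over $\mathbb F_{q^r}$ for some $r\leq g$. The order of $\Jac(C')(\mathbb F_{q^r})$ divides the nonzero integer $\prod_\alpha(1-\alpha^r)$, where $\alpha$ runs over the reciprocal zeros of weight one of the zeta function of the face curve. These are the reciprocal zeros that are not roots of unity.

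Let $\mu_2$ be $(\deg w)!$ times the product of these integers over all faces and all $r\leq g$. If $w$ is constant, then every $\overline{D'}_\xi$ at a point of positive genus vanishes, and we put $\mu_2=1$. By \eqref{pullback}, the reduction of $[\mu_2\mu_1D]$ lies in the torus.

A Frobenius element of $K$ fixes this point. It acts on the torus as $q$ times an automorphism of finite order of a lattice of rank at most $g$. The eigenvalues of such an automorphism have order at most $2g^2$. So $\mu_3=\prod_{j=1}^{2g^2}(q^j-1)$ kills the point, and $[\mu_3\mu_2\mu_1D]\in J^{1/e'}$. Multiplying by $p$ another $\lceil\log_2e'\rceil+\lceil a\rceil$ times takes it into $J^a$.
\end{proof}

\section{Moving Divisors into Discs}

\subsection{Discs}
Let $\Sigma\subset\overline F$ consist of $0$, $1$, the roots of $\Delta$, and the finite values of $x$ at the poles of $\eta$. For an algebraic point $P$ with $x(P)\notin\Sigma\cup\{\infty\}$, put
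\[
\rho(P)=\max_{\alpha\in\Sigma}v(x(P)-\alpha).
\]
Let $\DD(P,\kappa)$ be the component containing $P$ of $\{v(x-x(P))>\rho(P)+\kappa\}$. For fixed $\kappa\geq0$, two such sets are equal or disjoint. The next lemma is a weak form of a theorem of Dwork and Robba \cite{DR79}.

\begin{lem}
For $\kappa\geq c_1:=n+2$, the set $\DD(P,\kappa)$ is an open disc with coordinate $x$.
\end{lem}

\begin{proof}
Let $t=(x-x(P))/\gamma$ with $v(\gamma)=\rho(P)+1$. The preimage of $|t|\leq1$ is finite \'etale over this disc, and its supremum norm is attained above the Gauss point. By Lemma~\ref{deriv}, $d/dt$ has operator norm at most $|n!|^{-1}$ on its functions. Their Taylor series at $P$ therefore converge for $v(t)>n+1$ and define a section of the covering there.
\end{proof}

\begin{lem}\label{normalform}
Let $P$ have size $H$, and put $t=(x-x(P))/p^{\lceil\rho(P)\rceil+c_1}$. In time $O^*(H)$ one can compute functions $u,w$ with no pole except $P$, whose expansions
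\[
u=t^{-2g}+\cdots,\qquad w=t^{-2g-1}+\cdots
\]
have integral coefficients. The disc $|t|<1$ about $P$ is exactly the set $\{|u|>1\}$.
\end{lem}

\begin{proof}
Write a holomorphic form as $\omega=\sum a_i(\omega)t^i\,dt$. It has $2g-2$ zeros, so \eqref{zeros} gives $|a_i(\omega)|\leq\max_{j\leq2g-2}|a_j(\omega)|$. Thus each functional $a_i$ is a combination $\sum_{j\leq2g-2}c_ja_j$ with integral $c_j$. Cramer's rule, applied with a maximal minor of largest absolute value, gives such $c_j$ of size $H$.

For $i=2g-1$ and $i=2g$, Serre duality gives a function with its only pole at $P$, principal part $t^{-i-1}-\sum c_jt^{-j-1}$, and constant term zero. It has $i+1$ zeros. Applying \eqref{zeros} to $t^{i+1}$ times the function shows that all its coefficients are integral.

Clearly $|u|>1$ on the disc. For $|c|>1$, the function $u-c$ has $2g$ zeros in the disc, and so none elsewhere.
\end{proof}

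In particular, we can test membership in $\DD(P,\kappa)$ for $\kappa\geq c_1+1$.

\subsection{A Base Divisor}
Put $m_0=(n+1)\#\Sigma$. Let $E$ be the sum of the points of $X$ whose $x$-coordinate is not in $\Sigma$ and has the form
\[
\alpha+j(\beta-\alpha),\qquad\alpha\neq\beta\in\Sigma,\quad j\in\{0,\dots,m_0\}.
\]
This divisor is defined over $F$ and has small degree, and its points have size $H$.

\begin{lem}\label{norming}
Every holomorphic form $\omega$ over $\C_p$ satisfies
\[
\|\omega\|\leq p^{2m_0}\max_{P\in E}p^{-\rho(P)}\,|(\omega/dx)(P)|.
\]
\end{lem}

\begin{proof}
The norm is attained at the point $\xi$ attached to some component of a semistable model. Let $x(\xi)$ be the Gauss point of a disc of radius $\varrho$. Then $dx$ has norm at most $\varrho$ at $\xi$. Let $e_i\in\C_p(x)$ be the elementary symmetric functions of the conjugates of $\omega/dx$. For some $i$ we get $\|\omega\|^i\leq\varrho^i|e_i|$ at $x(\xi)$.

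The finite poles of $e_i$ lie in $\Sigma$ and have order at most $i$, and $x^ie_i$ is regular at $\infty$. Regard $\varrho^i|e_i|$ as a function of the disc. It increases towards the tree spanned by $\Sigma\cup\{\infty\}$. Its logarithm is convex on each edge of the tree and bounded above on the infinite edges. So it is largest at a vertex, which is a disc with center $\alpha$ and radius $|\beta-\alpha|$ for some $\alpha\neq\beta$ in $\Sigma$.

Substitute $x=\alpha+T(\beta-\alpha)$. Apply Lemma~\ref{generic} to the polynomials $e_i\prod_{\gamma\in\Sigma}(x-\gamma)^i$ and $x-\gamma$ for $\gamma\in\Sigma$. We get a value $x_j$ at distance at least $p^{-m_0}|\beta-\alpha|$ from $\Sigma$, at which $|e_i|$ is at least $p^{-m_0}$ times its value at the vertex. Some $P$ above $x_j$ has $|(\omega/dx)(P)|\geq|e_i(x_j)|^{1/i}$, and this $P$ gives the bound.
\end{proof}

\begin{lem}\label{exists}
There is a small $c_2\geq c_1$ such that, for $a\geq2c_2$, every $K$-rational class in $J^a$ is represented by a $K$-rational divisor $\sum_{P\in E}(P'-P)$ with $P'\in\DD(P,a-c_2)$.
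\end{lem}

\begin{proof}
Enlarge $K'$ to split $E$ and $\Sigma$; its degree still has small logarithm. Give $\C_p^E$ the norm $\|\theta\|=\max_Pp^{\rho(P)+c_1}|\theta_P|$. For $\|\theta\|<1$, let $P'\in\DD(P,c_1)$ be the point with $x(P')=x(P)+\theta_P$, and put
\[
\psi(\theta)=\log\Big[\sum_P(P'-P)\Big].
\]
This map is Galois-equivariant. It is a sum of primitives of integral forms, so its part of degree $j$ has norm at most $|j|^{-1}$.

Let $\psi_1$ be the linear part. By Lemma~\ref{norming}, its transpose shrinks norms by a factor of at most $p^{2m_0+c_1}$. So $\psi_1$ has a right inverse over $K'$ of norm at most $p^{2m_0+c_1}$. Averaging over $\operatorname{Gal}(K'/K)$ gives an equivariant right inverse $\iota$ of norm at most $p^c$, with $c\geq c_1$ small. Put $c_2=2c+2$.

Let $y_0$ be the logarithm of the given class. The map $y\mapsto y_0+y-\psi(\iota y)$ has Lipschitz constant at most $p^{2c+1-a}<1$ on $\|y\|\leq p^{-a}$, and it preserves this ball. Its fixed point $y$ is Galois-invariant. The divisor attached to $\theta=\iota y$ has logarithm $y_0$, and its class lies in $J^2$ by \eqref{schwarz}. It therefore represents the given class.
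\end{proof}

\subsection{Finding the Representative}

\begin{prop}\label{move}
There is a small $a$ with the following property when $M$ exceeds a bound that is $O^*(H)$. Let $D$ be a reduced divisor of size $L$ with $[D]\in J^a$. In time $O^*(L)$ one can find a small $\kappa\geq c_1+2$ and a decomposition over $K$
\[
D=Y+\dv h+Z.
\]
Here $Z$ is negligible, and $Y$ is supported on the discs $\DD(P,\kappa)$ with $P\in E$ and has degree zero on each of them. If $D$ avoids the poles of $\eta$, so do all three terms.
\end{prop}

\begin{proof}
Write $D=A-A'$ with $A,A'$ effective of degree at most $b$. Proposition~\ref{residual} gives $s_1\in V_m$ and $R$ with $\dv s_1-E-A-R$ negligible. Let $G$ be obtained by separating $A'+R$ as in its proof. Then $\deg G\leq2b$ and $\deg(E+G)=\ell=mn$. If $M\geq c_0+a$, then $m\,x^*\infty-E-G$ has class in $J^a$.

\emph{Choosing the radius.} Put $c_3=d(\deg E+2b+1)\deg E$ and $\delta=c_3+4$. By the pigeonhole principle, there is $j\leq(\deg E+2b)\deg E$ such that, for $\kappa=c_1+2+j(\delta+1)$, no annulus
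\[
\DD(P,\kappa)\setminus\DD(P,\kappa+\delta+1),\qquad P\in E,
\]
meets $E+G$. Take $a$ larger than $2c_2+\kappa+\delta+1$ for every possible $\kappa$.

Let $\xi_P$ and $\xi_P'$ be the boundary points of $\DD(P,\kappa+\delta)$ and $\DD(P,\kappa)$. Their images under $x$ and $1/x$ have radius at least $p^{-O^*(H)}$. So they lie in $X^\circ$ once $M$ is large enough. Each $M$-ball is then inside $\DD(P,\kappa)$ or disjoint from it.

By Lemma~\ref{exists}, there is $s^*\in V_m\otimes K$ with $\dv s^*=G+\sum P'$ and $P'\in\DD(P,\kappa+\delta+1)$. Let $m_P$ be the degree of $E+G$ on $\DD(P,\kappa)$. Then
\begin{equation}\label{gap}
v(s^*)(\xi_P)-v(s^*)(\xi_P')=\delta m_P.
\end{equation}

\emph{Estimating $s^*$.} At the points $\xi_P$, the function $v(s^*)$ agrees up to a common constant with the potential of $E+G-m\,x^*\infty$. By \eqref{doubling} and Lemma~\ref{length}, a small number of doublings determines these values within $1/2$, again up to a common constant. The numbers $v(h_j)(\xi_P)$ needed for this are given by \eqref{zeros}. We thus compute integers $\lambda_P=O^*(M)$, one of which is $0$, such that after scaling $s^*$ by a power of $p$,
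\begin{equation}\label{weights}
\lambda_P\leq v(s^*)(\xi_P)\leq\lambda_P+3\qquad(P\in E).
\end{equation}

\emph{Choosing a section.} For a large $M_1=O^*(L)$, let $\Lambda$ be the set of $s\in V_m\otimes K$ with
\[
v(s)(\xi_P)\geq\lambda_P\quad(P\in E),\qquad v(s(Q))\geq M_1\quad(Q\in G).
\]
It contains $s^*$. By \eqref{zeros} and \eqref{compare}, it is a lattice given by a small number of congruences, and it lies between $p^{O^*(L)}$ and $p^{-O^*(H)}$ times the unit ball. So we can compute a $\Z_p$-basis $b_i$ of $\Lambda$, which has at most $d(\ell+1)$ elements.

For each $P$, choose a Taylor coefficient at $P$ that realizes $\min_iv(b_i)(\xi_P')$. Apply Lemma~\ref{generic} to these coefficients of $\sum T^ib_i$. We obtain $s\in\Lambda$ with
\[
v(s)(\xi_P')\leq\min_iv(b_i)(\xi_P')+c_3\leq v(s^*)(\xi_P')+c_3\qquad(P\in E).
\]
We may perturb $s$ so that it is defined over $F$, has size $L$, and does not vanish at the poles.

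\emph{Counting zeros.} By \eqref{gap} and \eqref{weights},
\[
v(s)(\xi_P)-v(s)(\xi_P')\geq\delta m_P-3-c_3>\delta(m_P-1).
\]
So $s$ has at least $m_P$ zeros in $\DD(P,\kappa)$. Taking $P$ with $\lambda_P=0$ in \eqref{compare} gives $\|s\|\geq p^{-O^*(H)}$. Hence, for $M_1$ large, \eqref{nearzero} gives a zero of $s$ in the $M'$-ball about each point of $G$ outside the discs. These zeros number at least $\deg(E+G)=\ell$ in total, so all the counts are exact.

Therefore $\dv s-E-G$ is the sum of a divisor $Y$ as required and a negligible divisor. Take $h=s_1/s$. The discs contain no pole, which gives the last assertion.
\end{proof}

\section{Tiny Integrals}

\subsection{A Universal Family}
Let $K_1$ be a local field with a small presentation $\cO=\Z_p[z]$, and let $\nu\geq4$ be small. Consider
\[
\Phi=W+\sum_{\substack{i+j\leq\nu\\(i,j)\neq(0,0),(0,1)}}a_{ij}U^iW^j,\qquad\Psi=1+\sum_{j=1}^\nu a_jW^j,
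\]
and write $\mathbf a\in\cO^r$ for the vector of coefficients. The branch $W(U)$ of $\Phi=0$ through the origin lies in $U\Z[\mathbf a][[U]]$, and $\Psi\Phi_W$ is a unit along it. The \textbf{basic values} are
\begin{equation}\label{basic}
\int_0^p\frac{U^iW^j\,dU}{\Psi\Phi_W}\qquad\text{and}\qquad\big[U^iW^j\big]_{U=0}^{U=p},\qquad i+j\leq3\nu,
\end{equation}
taken along this branch. They are power series in $\mathbf a$ with coefficients in $\Z_p$ that converge on the closed unit polydisc.

Call $\mathbf a$ \textbf{good} if $\Phi=0$ defines a smooth projective plane curve $C$ of degree $\nu$, and the $\nu+3$ lines given by infinity, $\Psi=0$ and $U(U-p)=0$ cut $C$ in $\nu(\nu+3)$ distinct points. This is a condition in characteristic zero, and it says nothing about reduction. It is the nonvanishing of a polynomial of small degree in $\mathbf a$, which is computed by resultants. The pair $\Phi=W+W^\nu+U^\nu$, $\Psi=1+2W^\nu$ is good.

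Let $\mathbf a(\sigma)$ be a line through a good point, with coefficients in $\Z[z]$ of size $h$. We work over $K_1(\sigma)$. Let $S\subset C$ be cut out by infinity and $\Psi$, and let $T\subset C$ be cut out by $U(U-p)$. The relative de Rham cohomology $\cH=H^1_{\mathrm{dR}}(C\setminus S,T)$ consists of pairs $(\alpha,\tau)$, with $\alpha$ a form on $C\setminus S$ and $\tau$ a function on $T$, modulo the pairs $(d\phi,\phi|_T)$. The $K_1(\sigma)$-linear map
\[
I(\alpha,\tau)=\int_0^p\alpha-[\tau]_0^p
\]
sends $\cH$ to meromorphic functions of $\sigma$.

The divisor at infinity times $\nu-2$ is nonspecial. So every form on $C\setminus S$ is cohomologous to one with at most simple poles along $\Psi=0$ and poles of order at most $\nu-1$ at infinity. Hence the forms and functions in \eqref{basic} give generators of $\cH$.

Since $U(U-p)\Phi_U$ and $\Phi_W$ have no common zero on the affine curve, $d/d\sigma$ lifts to a derivation
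\[
\partial=\partial_\sigma+U(U-p)\beta_1\,\partial_U+\beta_2\,\partial_W
\]
of $C\setminus S$, with $\beta_1,\beta_2$ polynomials in $U,W$ of small degree. The Gauss--Manin connection is $\nabla(\alpha,\tau)=(\mathcal L_\partial\alpha,\partial\tau)$, where $\mathcal L$ is the Lie derivative. As $\partial U$ vanishes on $T$, we have $I(\nabla\gamma)=dI(\gamma)/d\sigma$. Finding $\beta_1,\beta_2$ and reducing modulo exact pairs are linear problems of size $h$. So for a generator $\gamma$ and small $i$, we can express $\nabla^i\gamma$ in the generators in time $O^*(h)$.

\begin{lem}\label{GM}
There is an integer $c=\nu^{O(1)}$, independent of the line, such that for every $\gamma\in\cH$ the minimal relation
\[
(p^c\nabla)^e\gamma=\sum_{i<e}b_i(\sigma)(p^c\nabla)^i\gamma
\]
has coefficients of Gauss norm at most $1$.
\end{lem}

\begin{proof}
Let $\Omega$ be the completion of $K_1(\sigma)$ for the Gauss norm. Take a Galois extension $\Omega'$ that splits $S$, $T$ and the $l$-torsion of the Jacobian of $C$, for a sufficiently large prime $l\neq p$ with $l=\nu^{O(1)}$. Then $\log[\Omega':\Omega]=\nu^{O(1)}$, and $(C,S\cup T)$ has a stable marked model over $\cO_{\Omega'}$ \cite{DM69,Knu83,Stacks}. By Lemma~\ref{deriv}, with $c=v([\Omega':\Omega])$, the derivation $\partial'=p^c\,d/d\sigma$ satisfies $|\partial'\phi|\leq|\phi|$ on $\Omega'$.

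The moduli stack of stable marked curves is smooth over $\Z$, with normal crossings boundary. On it, the first direct image of the complex $\cO(-T)\to\omega(S)$ of the universal curve is a coherent sheaf with a logarithmic Gauss--Manin connection. Pulling it back to $\cO_{\Omega'}$ gives a lattice in $\cH\otimes\Omega'$. For \'etale local coordinates $t_i$ adapted to the boundary, $\partial't_i$ is integral, and so is $\partial't_i/t_i$ when $t_i$ defines a boundary branch. Hence $p^c\nabla$ preserves the lattice and has spectral norm at most $1$.

The Christol--Dwork theorem \cite[Theorem~6.5.3]{Ked10} says that if $\max_i|b_i|^{1/(e-i)}$ exceeds the norm of the derivation, then it equals the spectral norm on the cyclic module generated by $\gamma$. So this maximum is at most $1$.
\end{proof}

\subsection{Deforming the Coefficients}

\begin{prop}\label{burst}
For every $\mathbf a\in\cO^r$, the basic values can be computed modulo $p^L$ in time $O^*(L)$.
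\end{prop}

\begin{proof}
Truncate $\mathbf a$ modulo $p^L$. Moving it by a multiple of $p^L$ along the line to the good point above, we may assume that it is good and has size $L$.

\emph{One step.} Suppose that $\mathbf a$ is good, with coordinates in $\Z[z]$ whose coefficients are $O^*(p^{2h})$. Suppose that we want its basic values modulo $p^{L'}$. Choose one coordinate and write it as $a_0+p^h\sigma_1$, where $a_0$ is its truncation modulo $p^h$. Replacing $\sigma_1$ by a variable $\sigma$ gives a line of size $h$.

For each generator $\gamma$, compute the relation in Lemma~\ref{GM} and the expressions for the $\nabla^i\gamma$ with $i<e$. Let $Q(\sigma)$ be a common denominator of small degree that also vanishes where $\mathbf a(\sigma)$ is not good. Lemma~\ref{generic} gives a small integer $\sigma_0$ with $|Q(\sigma_0)|\geq p^{-c'}\|Q\|$, where $c'=\nu^{O(1)}$. The point $\mathbf a(\sigma_0)$ is good, and the chosen coordinate now has coefficients $O^*(p^h)$. We recover the basic values at $\sigma_1$ from those at $\sigma_0$.

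The function $I(\gamma)$ is an integral power series in $p^h(\sigma-\sigma_0)$. So $\lceil L'/h\rceil$ terms of its Taylor series suffice. The differential equation expresses their sum at $\sigma_1$ as a linear combination of the first $e$ derivatives at $\sigma_0$, starting with the value. The coefficients of this combination are entries of a product of $O(L'/h+1)$ matrices of size $h$. Binary splitting computes them exactly in time $O^*(L'+h)$.

To bound these coefficients, substitute $\sigma-\sigma_0=p^{c+c'+1}\tau$. Then $Q/Q(\sigma_0)$ is a unit of $\cO[[\tau]]$. By Lemma~\ref{GM}, the differential equation becomes monic in $d/d\tau$ with coefficients in $\cO[[\tau]]$. So for any solution with integral initial derivatives, the coefficient of $(\sigma-\sigma_0)^j$ has valuation at least $-c''j$, where $c''=c+c'+2$. The initial derivatives of $I(\gamma)$ are combinations of the basic values at $\sigma_0$ with coefficients of size $h$. It therefore suffices to know those values to precision
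\begin{equation}\label{loss}
L'(1+c''/h)+O^*(h).
\end{equation}

\emph{All steps.} Let $h_0$ be the least power of $2$ that is at least $2rc''$. Let $h$ run down through the powers of $2$ from $O^*(L)$ to $h_0$. For each $h$, apply the step to each of the $r$ coordinates. The product of all the factors $1+c''/h$ is at most $\exp(2rc''/h_0)\leq\exp(1)$. By \eqref{loss}, the required precision remains $O^*(L)$ throughout, and the number of steps is small.

We end at a good point of size $1$. There the functions $W^j/(\Psi\Phi_W)$ with $j<\nu$ satisfy a first-order system in $U$ of size $1$, which is regular at $U=0$. The functions and integrands in \eqref{basic} are combinations of these with coefficients polynomial in $U$. Binary splitting sums $O^*(L)$ terms of their series, and of their primitives, at $U=p$ in time $O^*(L)$.
\end{proof}

\subsection{Integrals in a Disc}

\begin{prop}\label{tiny}
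Let $P\in E$, and let $Q\in\DD(P,c_1+2)$ have size $L$. Then $\int_P^Q\eta$ can be computed to $O^*(L)$ digits in time $O^*(L)$.
\end{prop}

\begin{proof}
Assume $Q\neq P$. Take $t,u,w$ from Lemma~\ref{normalform} and put $m=2g$. The functions $u,w$ have coprime degrees, so they generate the function field. Their relation has the form
\[
w^m-u^{m+1}=\sum_{j<m,\ i+j\leq m}c_{ij}u^iw^j.
\]
The monomials on the right have distinct pole orders and integral expansions with leading coefficient $1$. Hence the $c_{ij}$ are integral. With $\zeta=u/w$ and $W=1/u$, the relation becomes
\[
W-\zeta^m-\sum c_{ij}\zeta^{m-j}W^{m+1-i-j}=0.
\]
The function $\zeta=t+\cdots$ is a coordinate on the disc $|t|<1$, and $v(\zeta(Q))\geq1$. Putting $U=p\zeta/\zeta(Q)$ gives an integral equation $\Phi(U,W)=0$ of the required form. The points $P$ and $Q$ lie at $U=0$ and $U=p$ on the distinguished branch.

The poles $S$ of $\eta$ lie outside the disc, so $|u(S)|\leq1$. Thus $\Psi=\prod_S(1-u(S)W)$, taken with multiplicities, is integral. The form $\Psi\eta$ is regular on the normalization of the affine curve $\Phi=0$. It is therefore a section of the dualizing sheaf of that curve, which means that
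\[
\eta=\frac{A(U,W)\,dU}{\Psi\Phi_W}
\]
for a polynomial $A$. After a linear substitution making $\Phi$ monic in one variable, linear algebra finds such an $A$ of size $L$. Choose $\nu\geq4$ at least as large as the degrees of $\Phi$, $\Psi$ and $A$, and apply Proposition~\ref{burst} over $K_1=K(P,Q)$.
\end{proof}

\section{Integration on Curves}

It remains to account for the rounding errors.

\begin{lem}\label{negligible}
Let $Z$ be a negligible divisor on $X_K$ of size $L$ that avoids the poles of $\eta$. Then $\int_Z\eta$ can be computed modulo $p^{M-O^*(H)}$ in time $O^*(L)$.
\end{lem}

\begin{proof}
Consider a $c_0$-ball meeting $Z$. Center its coordinate $t$ at the pole if there is one, and at a point of size $H$ otherwise. Let $e\geq0$ be the order of the pole. The function $t^e\eta/dt$ has a small number of zeros, so by \eqref{zeros} it is bounded by $p^{O^*(H)}$ on the ball. Hence $\eta$ is the sum of its principal part and a form $\phi\,dt$ with $|\phi|\leq p^{O^*(H)}$. The integral of $\phi\,dt$ between two points of one $M$-ball has valuation at least $M-O^*(H)$. The principal part is integrated by rational functions and $\Log$.
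\end{proof}

\begin{algorithm}[H]
\caption{\bf Computing Vologodsky integrals}
\KwIn{$F$, $K$, $f$, $\eta$, $P_0$, $P_1$ and $N$ as in Theorem~\ref{main}, with $g\geq1$.}
\KwOut{$\int_{P_0}^{P_1}\eta$ modulo $p^N$.}
\begin{enumerate}
\item Compute the coordinates $z_i$, the divisor $E$, and the bound $a$ of Proposition~\ref{move}.
\item Compute $\mu$ by Theorem~\ref{multiplier}, using $M=\lceil c_0\rceil+1$.
\item Reset $M=N+v(\mu)+O^*(H)$. By doubling and adding with \eqref{reduce}, write $\mu(P_1-P_0)=D+\sum_je_j(\dv h_j+Z_j)$, with $D$ reduced and $e_j\in\Z$.
\item Decompose $D=Y+\dv h_0+Z_0$ by Proposition~\ref{move}, and put $e_0=1$.
\item Return
\[
\frac1\mu\bigg(\int_Y\eta+\sum_{j\geq0}e_j\Big(\int_{\dv h_j}\eta+\int_{Z_j}\eta\Big)\bigg).
\]
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\log\mu$ is small, we have $M=O^*(L)$, and step (3) uses a small number of reductions. The class of $D$ lies in $J^a$, because $[\mu(P_1-P_0)]$ does and $M-c_0\geq a$. So step (4) applies. All the divisors avoid the poles of $\eta$, and the expression in step (5) equals the integral exactly.

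We evaluate each of its terms modulo $p^{N+v(\mu)}$. The principal divisors are handled by \eqref{abel}, and the negligible ones by Lemma~\ref{negligible}. For $P\in E$, let $n_P$ be the number of points of $E$ in $\DD(P,\kappa)$. Since $Y$ has degree zero on each disc,
\[
\int_Y\eta=\sum_{P\in E}\frac1{n_P}\sum_{Q\in\DD(P,\kappa)}\ord_Q(Y)\int_P^Q\eta.
\]
We compute one term from each Galois orbit of pairs $(P,Q)$ by Proposition~\ref{tiny} and take its trace to $K$.

Altogether there are a small number of steps, each of cost $O^*(L)$. Task (1) occurs only in Lemma~\ref{factor}, and task (2) only in Theorem~\ref{multiplier}. Shoup's algorithm \cite{Sho90}, with Berlekamp's reduction to the prime field, performs task (1) deterministically in time $O^*(\sqrt p)$. Harvey \cite[Theorem~1.3]{Har15} computes the zeta function of an arbitrary curve of degree $m$ in $\mathbb G_m^2$ over $\mathbb F_{p^e}$ in deterministic time $(me)^{O(1)}p^{1/2}\log^{2+\epsilon}p$. This performs task (2) in time $O^*(\sqrt p)$.
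\end{proof}

\begin{rem}
Suppose $X$ is known to be a Mumford curve over some extension of $K$. Then there are no points of positive genus, so we may take $\mu_2=1$ and omit task (2). With randomized factoring over finite fields, the expected running time is then $O^*(H+N)$ for every $p$.
\end{rem}

\end{document}
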